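\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{result}{Result}
\newcommand{\eps}{\epsilon}
\newcommand{\ph}{\varphi}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{\textbf{Persistence of Chaos at High Energies\\ in the $AdS$ Soliton}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Numerical minisuperspace spectra of a circular string in $AdS$ soliton backgrounds drift from Wigner towards Poisson statistics as the energy $E$ grows. This has been attributed to asymptotic integrability. We work out the high-energy limit analytically and show that the string is not asymptotically integrable. Each collapse of the string kicks its radial action by an amount given by Hurwitz zeta functions. Typical nearby trajectories separate by a factor of at least order $\sqrt E$ per pulsation. The action diffuses over a finite range in about $E/\ln E$ pulsations, with a coefficient that we find in closed form. In the semiclassical limit the eigenfunctions spread over a finite fraction of the range of radial quantum numbers, however high the energy. The diffusion rate leads us to conjecture GOE statistics in each parity sector.
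\end{abstract}

\section{Introduction}

Gauge/gravity duality \cite{Maldacena} relates the glueballs of a confining theory to closed strings on a geometry that ends smoothly in the infrared, such as the $AdS$ soliton \cite{Witten,HM}. Strings on $AdS_5\times S^5$ are classically integrable \cite{BPR}, but the infrared cap spoils this. Chaos of a circular string on the soliton was found in \cite{BDG}; see also \cite{BDGP,IMY}. It is then natural to study the spectrum statistically. One expects Poisson level spacings for integrable motion \cite{BT}, and those of the Gaussian orthogonal ensemble (GOE) for chaotic motion \cite{BGS}.

Pando Zayas and Reichmann found Wigner spacings in the minisuperspace spectra of two confining backgrounds \cite{PR}. Basu and Ghosh computed the spectrum for the $AdS$ soliton up to $E^2=200$, and saw GOE-like statistics give way to Poisson-like statistics \cite{BG}. Their explanation was that the kinetic terms dominate at high energy, so that the system becomes integrable. They left the exact asymptotic distribution open. The same crossover has since been reported for charged \cite{SRM} and hairy \cite{CS} solitons. Yet the classical Poincar\'e sections in \cite{BDG,SRM,CS} become more chaotic as the energy grows. This evidence is numerical, and to our knowledge the limit $E\to\infty$ has not been determined.

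Here we determine it for the model of \cite{BG}. We derive the return map of the string from the full equations of motion, with error estimates (Result~\ref{r1}). We prove that the would-be second integral, the radial action, converges to an explicit diffusion process, and that its tori are destroyed (Result~\ref{r2}). We then prove that the eigenfunctions are spread out in this action, with a bound of optimal order on their inverse participation ratio (Result~\ref{r3}). These results rule out asymptotic integrability.

The results hold on any closed range of actions that excludes the two extreme values. In Result~\ref{r3} the limit of large string tension is taken before that of high energy. We do not prove a level spacing law, and our prediction for it is only a conjecture.

Several ingredients come from earlier work. The square-root term in the radial action is the counterpart of the $\sqrt n$ anomalous dimension of Minahan's pulsating string \cite{Minahan}. De Simoi and Dolgopyat reduced Fermi--Ulam models with a nonsmooth wall motion to a kick followed by an adiabatic twist \cite{DD}. Our diffusion argument uses Dolgopyat's method of standard pairs and martingales \cite{DL}, which was applied to the standard map in \cite{BDZ}. A logarithmic enhancement of diffusion is familiar from the infinite-horizon Lorentz gas \cite{Lorentz}. The relation between diffusion and level statistics was developed for nearly circular billiards in \cite{BCL,FS}.

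Section~\ref{sec:setup} introduces the model and computes its radial action. Section~\ref{sec:disc} explains informally why the system looks integrable and how this fails. The derivations and results are in Section~\ref{sec:res}.

\section{Setup}\label{sec:setup}

We write the five-dimensional $AdS$ soliton as
\begin{equation}
ds^2\propto \frac{1}{\sqrt u}\left\{-dt^2+(1-u)\,d\theta^2+dw_1^2+dw_2^2+dz^2\right\},\qquad
dz=\frac{du}{2u^{3/4}\sqrt{1-u}}\,.
\end{equation}
The boundary is at $z=u=0$. Near it $W(z)\equiv z^4/u$ is smooth, with $W(0)=16$. The tip $u=1$ is at
\begin{equation}
z=\ell\equiv\frac{\Gamma(1/4)^2}{2\sqrt{2\pi}}\approx2.62\,.
\end{equation}
In the notation of \cite{BG} with $d=4$, one has $u=e^{-4x^2}$, $\ell=y_\infty$ and $z=\ell-y$.

The string is a circle of signed radius $R$ in the $(w_1,w_2)$ plane. It has energy $E$ and momentum $k\ge0$ along $\theta$. The Virasoro constraint is \cite{BG}
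\begin{equation}\label{H}
E^2=p_R^2+p_z^2+\frac{k^2}{1-u}+\frac{\alpha^2R^2}{u}\,.
\end{equation}
We absorb the prefactor of the Polyakov action into $\alpha$. Thus $\alpha$ is proportional to the winding number times the string tension in $AdS$ units.

Define
\begin{equation}
\eps=\frac\alpha E\,,\qquad \kappa=\frac kE\,,\qquad \rho=\eps R\,,\qquad v=\frac{p_R}{E}\,,\qquad p=\frac{p_z}{E}\,.
\end{equation}
With a dot denoting $d/dt$, the equations of motion are $\dot z=p$ and
\begin{equation}\label{eom}
\dot R=v\,,\qquad \dot v=-\frac{\eps\rho}{u}\,,\qquad \dot u^2=4\sqrt u\,Q\,,\qquad \ddot u=2\,\partial_u(\sqrt u\,Q)\,,
\end{equation}
where
\begin{equation}
Q\equiv u(1-u)p^2=(1-v^2)u(1-u)-\kappa^2u-\rho^2(1-u)\,.
\end{equation}
The equations \eqref{eom} are regular at the tip, even for $\kappa=0$. By the high-energy limit we mean $\eps\to0$ with $\kappa\to\kappa_0\in[0,1)$. Fixed $k$ and $\alpha$ correspond to $\kappa_0=0$.

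\subsection{Minisuperspace quantization}

In these variables the minisuperspace equation of \cite{BG} becomes $\hat H\psi=E^2\psi$ on the strip $0<z<\ell$, $R\in\mathbb R$, with
\begin{equation}\label{Hq}
\hat H=-\partial_R^2-\partial_z^2+\frac{k^2}{1-u}+\frac{\alpha^2R^2}{u}+U\,,\qquad U=\frac{2-3u}{4\sqrt u\,(1-u)}\,.
\end{equation}
We take the Dirichlet (Friedrichs) extension. All we need about $U$ is that it is smooth and that $U\ge-1/(4(1-u))$. Dividing \eqref{Hq} by $\alpha^2$ shows that $1/\alpha$ plays the role of $\hbar$. The supergravity regime of large tension is therefore semiclassical.

\subsection{The radial action}

Freeze $\rho>0$ and $v$, and put $h=\sqrt{1-v^2}$ and $q=\sqrt{h^2-\kappa^2}$. For $\rho<h-\kappa$ the coordinate $u$ oscillates between the roots $u_\pm$ of $Q$. Its action is
\begin{equation}
A(\rho,v)=\oint p\,dz\,,
\end{equation}
which we extend evenly to $\rho<0$. One has
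\begin{equation}
\frac{dz}{p}=\frac{u^{-1/4}\,du}{2h\sqrt{(u-u_-)(u_+-u)}}\,,\qquad
u_\pm=\frac\rho h\left(X\pm\sqrt{X^2-1}\right),\qquad X=\frac{q^2+\rho^2}{2h\rho}\,.
\end{equation}
We denote partial derivatives by subscripts. Laplace's integral for the Legendre function, together with $P_{-5/4}=P_{1/4}$, gives
\begin{equation}\label{Arho}
A_v=-v\oint\frac{dz}{p}\,,\qquad
A_\rho=-\rho\oint\frac{dz}{up}=-\pi\left(\frac h\rho\right)^{1/4}P_{1/4}(X)\,.
\end{equation}
At large $X$ one has $P_{1/4}=X^{1/4}f_1(X^{-2})+X^{-5/4}f_2(X^{-2})$. Here $f_1,f_2$ are analytic, and $f_1(0)=2^{1/4}\Gamma(3/4)/(\sqrt\pi\,\Gamma(5/4))$. This yields an expansion that may be differentiated term by term:
\begin{equation}\label{Aexp}
A=A_0(v)-2\beta(v)\sqrt{|\rho|}+O(\rho^2)\,,\qquad \beta=\frac{2\pi}{\ell}\sqrt q\,.
\end{equation}
At $\rho=0$ the period is a beta integral, so
\begin{equation}
\lambda(v)\equiv-A_0'(v)=\frac{2\ell v}{\sqrt{hq}}\,.
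\end{equation}

For $0<J<A_0(0)$, let $v_J>0$ solve $A_0(v_J)=J$. Since $A_\rho<0$, the level curve $A=J$ in $\rho\ge0$ is a graph over $|v|\le v_J$. Two functions of $J$ will be needed:
\begin{equation}\label{DTheta}
D(J)=\beta^2\lambda\,\Big|_{v_J}=\frac{8\pi^2}{\ell}\,v\sqrt{\frac qh}\;\bigg|_{v_J},\qquad
\Theta(J)=\int_{-v_J}^{v_J}\frac{dv}{|A_\rho|}\,.
\end{equation}
The integral is taken along the level curve.

The function $\Theta$ is strictly decreasing. To see this, note that $P_{1/4}$ is positive and increasing on $X\ge1$, because $((X^2-1)P_{1/4}')'=\frac5{16}P_{1/4}$ and $P_{1/4}(1)=1$. Also, $X$ decreases with $\rho$, because $\rho<h-\kappa\le q$. Hence \eqref{Arho} gives $A_{\rho\rho}>0$. The integrand of $\Theta$ vanishes at both ends, so
\begin{equation}\label{twist}
\Theta'(J)=\int_{-v_J}^{v_J}\frac{A_{\rho\rho}}{A_\rho^3}\,dv<0\,.
\end{equation}
The integrand here is bounded, by \eqref{Aexp}.

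\section{Discussion}\label{sec:disc}

\subsection{Apparent integrability}

At high energy there are two time scales. We call a radial oscillation a \emph{bounce}; it takes a time of order one. We call the motion between two passages through $R=0$ a \emph{pulsation}; it contains about $\Theta/\eps$ bounces. The action $A$ is thus an adiabatic invariant. Over a fixed number of pulsations the motion approaches an integrable one, with tori $A=\text{const}$. For $|R|\ll1/\eps$, conservation of $A$ is just conservation of $|p_R|$. This is the momentum-dominated picture of \cite{BG}.

If these tori survived, the eigenfunctions would carry a radial quantum number $EA/2\pi$, and Poisson statistics would be expected. Stationary states, however, are sensitive to very long times. We must ask whether small changes in $A$ accumulate.

\subsection{Kicks at the collapse}

A small string is reflected from the boundary region at $z\simeq2\sqrt{\eps|R|/q}$. This effective wall has a cusp at $R=0$, however large the energy. A bounce at radius $R$ changes $v$ by about $\beta\sqrt{\eps/|R|}$, and successive bounces are a distance $\lambda$ apart.

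Far from the cusp the sum over bounces is close to an integral, and $A$ is conserved. Near the cusp the sum and the integral differ by a term of order $\sqrt\eps$, which depends on where the bounces fall. This kick is small, but it changes the number of bounces in the next pulsation by an amount of order $1/\sqrt\eps$. The next kick is therefore nearly independent of the last, and more so at higher energy. We now make this precise.

\section{Analytic solution and results}\label{sec:res}

Fix a closed interval $\cI$ inside $(0,A_0(0))$, with $A_0$ evaluated at $\kappa_0$. All estimates are for small $\eps$ and for actions in a fixed, slightly larger interval. Positive constants $c,C$ may depend on these intervals and on $\kappa_0$, but not on $\eps$. We write $f\asymp g$ for $cg\le f\le Cg$. Put
\begin{equation}
\sigma=\sqrt{\eps|R|}\,,\qquad \eta=\sqrt{\eps/|R|}\,.
\end{equation}
We will need to differentiate our error terms. The symbol $f=\cO(g)$ therefore means $|(R\partial_R)^i\partial_v^jf|\le Cg$ for all $i+j$ up to any order fixed in advance.

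As a Poincar\'e section we take the infrared turning points $u=u_+$, with coordinates $(R,v)$. The bounce map $B$ of this section preserves $dR\,dv$. It commutes with $(R,v)\to(-R,-v)$. Each of the reflections $R\to-R$ and $v\to-v$ conjugates it to $B^{-1}$.

\subsection{A single bounce}

Let $F^{1/2}(R,v)=(R+\lambda(v)/2,\,v)$ describe free motion between the boundary and the section. We first show that, when $\sigma$ and $\eta$ are below a small fixed constant, $B=F^{1/2}KF^{1/2}$ with
\begin{equation}\label{K}
K(R,v)=\big(R-(A-A_0)_v+\cO(\eps)\,,\ \ v+A_R+\cO(\eta^2)\big)\,.
\end{equation}
Here $A_R=\eps A_\rho$.

Start at the ultraviolet turning point, with data $(R_*,v_*)$ and $R_*>0$. Evaluate $\sigma$ and $\eta$ at $R_*$, and regard them as independent parameters. Free motion has
\begin{equation}
p_0=\sqrt{1-v^2-\frac{\kappa^2}{1-u}}\,,\qquad R_{\rm f}(z,v)=\int_0^z\frac{v\,dz'}{p_0}\,.
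\end{equation}
Introduce $\zeta$, $V$ and $\Xi$ by
\begin{equation}
z=\sigma\zeta\,,\qquad v=v_*+\eta V\,,\qquad R=R_*+R_{\rm f}(z,v)+\sigma\Xi\,.
\end{equation}
Then $G\equiv R/R_*=1+\eta(\Xi+R_{\rm f}/\sigma)$, and $p^2=p_0^2-G^2W\zeta^{-4}$. We follow the trajectory in three stages.

(i) In the variables $\zeta$, $V$, $(R-R_*)/\sigma$ and the time $t/\sigma$, the equations are smooth in $(\sigma,\eta,v_*)$. At $\sigma=\eta=0$ they describe repulsion by the potential $16\zeta^{-4}$. The trajectory thus reaches any large fixed $\zeta_1$, with $\Xi$ and $V$ smooth in the parameters.

(ii) For $\zeta_1\le\zeta\le z_1/\sigma$, with $z_1$ small and fixed, we use $\zeta$ as the time:
\begin{equation}\label{stage2}
\frac{dV}{d\zeta}=-\frac{GW}{p\,\zeta^4}\,,\qquad
\frac{d\Xi}{d\zeta}=\frac vp-\frac v{p_0}-\eta\,\frac{\partial_vR_{\rm f}}{\sigma}\,\frac{dV}{d\zeta}\,.
\end{equation}
The ratio $R_{\rm f}/\sigma$ is $\zeta$ times a smooth function of $(\sigma\zeta,v)$. So, as long as $\eta\Xi$ and $\eta V$ are small, $|G|\le C\zeta$ and $p\ge c$. Both right-hand sides are then $O(\zeta^{-2})$. The same is true of all their derivatives by $\partial_\Xi$, $\partial_V$, $\partial_{v_*}$, $\partial_\eta$, $\sigma\partial_\sigma$ and $\zeta\partial_\zeta$. Since $\zeta^{-2}$ is integrable, $\Xi$ and $V$ stay bounded, which justifies the smallness assumption. Gronwall's inequality bounds all derivatives of their final values by $\partial_{v_*}$, $\partial_\eta$ and $\sigma\partial_\sigma$.

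(iii) From $z_1$ to the section the equations \eqref{eom} are regular. They differ from the free ones through $\rho^2$ and $\dot v=-\sigma\eta\rho/u$, where $\rho=\sigma(\sigma+\eta(R-R_*))$. Hence $\Xi$ and $V$ change by smooth functions of the parameters and of their values at $z_1$.

The trajectory therefore meets the section at $F^{1/2}K_+(R_*,v_*)$, where
\begin{equation}
K_+(R,v)=\big(R(1+\eta\Xi)\,,\ v+\eta V\big)\,.
\end{equation}
Here $\Xi$ and $V$ are bounded, with all their derivatives by $\partial_v$, $\partial_\eta$ and $\sigma\partial_\sigma$. Backwards in time it meets the section at $F^{-1/2}K_-(R_*,v_*)$, with $K_-$ of the same form. Such maps multiply $\sigma$ and $\eta$ by $(1+\eta\Xi)^{\pm1/2}$, so the form is preserved by inverses and products. In particular $K=K_+K_-^{-1}$ has this form.

Setting $\eta=0$ at fixed $\sigma$ freezes $\rho$ and $v$. The values of $\Xi$ and $V$ are then given by the period integrals \eqref{Arho}: they are $-(A-A_0)_v/\sigma$ and $\sigma A_\rho$. Taylor's theorem in $\eta$, with $\sigma\eta=\eps$, proves \eqref{K}. The case $R<0$ follows by parity.

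\subsection{An exact invariant between collapses}\label{sec:inv}

Fix a large $M$. We next construct a function $J$ on $|R|\ge M$, even in $R$ and in $v$, such that
\begin{equation}\label{J}
J=A+\cO(\eta)\,,\qquad B=\text{time-one map of }\ Y_J\equiv-J_v\,\partial_R+J_R\,\partial_v\,.
\end{equation}

For $R\ge M/2$ we have
\begin{equation}\label{B}
B(R,v)=\big(R-A_v+\cO(\eta)\,,\ \ v+A_R+\cO(\eta/R)\big)\,.
\end{equation}
For small $\sigma$ this follows from \eqref{K} and \eqref{Aexp}. For $\sigma\ge c$ it is regular perturbation theory in $\eps$ over one bounce, since then $\eta\asymp1/R\asymp\eps$. Using $\eta=\sigma/R$ and $A=A_0(v)+\cO(\sigma)$, Taylor expansion gives
\begin{align}
A\circ B-A&=\cO(\sigma R^{-2})\,,\label{t1}\\
\chi\circ B-\chi&=Y_A\chi+\cO(\sigma R^{-n-2})\qquad\text{if }\chi=\cO(\sigma R^{-n})\,.\label{t2}
\end{align}

Along an orbit $v$ decreases. Choose a small $v_1>0$. Where $|v|\ge v_1$, each step changes $R$ by an amount $\asymp1$. Where $|v|\le2v_1$, we have $\rho\asymp1$, and each step changes $v$ by an amount $\asymp\eps$. Summing \eqref{t1} shows that $A$ changes only by $O(\sqrt\eps)$ before the orbit returns to $R\approx M$. The estimates thus apply throughout.

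We first improve the invariant order by order. Suppose that
\begin{equation}
r\equiv J^{(n)}\circ B-J^{(n)}=\cO(\sigma R^{-n-1})\,,
\end{equation}
as holds for $J^{(1)}=A$. Solve $Y_A\chi=-r$ along the level curves of $A$, with $\chi=0$ at $v=0$. For $|v|\le2v_1$ use the coordinates $(v,A)$, in which $Y_A=\eps A_\rho\partial_v$. For $|v|\ge v_1$ use $(R,A)$, in which $Y_A=-A_v\partial_R$ with $|A_v|\ge c$. There one integrates $\sqrt\eps\,R^{-n-1/2}$ inwards from $R\asymp1/\eps$. In both regions $\chi=\cO(\sigma R^{-n})$. By \eqref{t2}, $J^{(n+1)}=J^{(n)}+\chi$ satisfies the next estimate.

Now stop at a large $n$ and remove the remainder exactly. With a smooth cutoff, split $r=r_++r_-$, where $r_+$ is supported in $v>-v_1$ and $r_-$ in $v<v_1$. Put
\begin{equation}\label{sum}
\chi=\sum_{i\ge0}r_+\circ B^i-\sum_{i\ge1}r_-\circ B^{-i}\,,
\end{equation}
ending each sum when the orbit leaves the corresponding range of $v$. Then $\chi\circ B-\chi=-r$.

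To estimate \eqref{sum}, note that the radii $R_i$ occurring in it satisfy $R_i\ge cR$ and $\sum_{j<i}1/R_j\le C+C\ln(R_i/R)$. In the coordinates $(\ln R,v)$ the map $B$ is the identity plus $\cO(1/R)$. By the chain rule, the derivatives of $B^{\pm i}$ up to a fixed order are bounded by
\begin{equation}
C\exp\Big(C\sum_{j<i}1/R_j\Big)\le C\,(R_i/R)^{C'}\,,
\end{equation}
where $C'$ does not depend on $n$. For $n>C'+1$ the sums in \eqref{sum} are therefore $\cO(\sigma R^{-n})$. So $J^{(n)}+\chi=A+\cO(\eta)$ is exactly invariant. By reversibility its average with its image under $v\to-v$ is invariant too. Call this average $J$.

Since $B$ preserves both $J$ and area, it preserves $Y_J$. It thus advances each level curve by some flow time $\omega(J)$. Comparing with \eqref{B} at $v=0$ gives $\omega=1+\cO(\eps)$. Replacing $J$ by $\int\omega\,dJ=J+\cO(\eps)$, and extending it evenly in $R$, proves \eqref{J}.

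\subsection{The return map}

Consider trajectories approaching a collapse, with $R\le-M$ and $v>0$. Let $\ph$ be the flow time of $Y_J$, taken modulo one. Then $(\ph,J)$ is constant along each orbit of $B$, and the area is $d\ph\,dJ$. For bounded $R$ we have $Y_J=\lambda\partial_R+\cO(\sqrt\eps)$. We may therefore choose the origin of $\ph$ on each level curve so that
\begin{equation}
\ph=R/\lambda+\tfrac12+\cO(\sqrt\eps)\,.
\end{equation}
On the outgoing side we use the mirror coordinate $\ph_{\rm out}(R,v)=-\ph(-R,v)$. Passage through the collapse is an area-preserving map
\begin{equation}\label{inner}
(\ph,J)\mapsto(\ph_{\rm out},J_{\rm out})=(\ph+a,\ J+b)\,.
\end{equation}
The mirror image of a trajectory, run backwards, is again a trajectory. Hence
\begin{equation}\label{rev}
b(-\ph-a,\ J+b)=-b(\ph,J)\,.
\end{equation}

Take $|\ph|\le1/2$. The successive maps $K$ act at radii $R_n\approx\lambda(\ph+n)$, and only $R_0$ can be small. For a fixed number of the other bounces, $K$ is the identity up to $O(\sqrt\eps)$ with all ordinary derivatives. Thus $R_0=\lambda\ph+O(\sqrt\eps)$ in the same sense. We shift the origin of $\ph$ by a smooth $O(\sqrt\eps)$ function of $J$ so that $R_0=0$ exactly at $\ph=0$. Then $R_0=\ph\,(\lambda+O(\sqrt\eps))$.

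From now on $\cO$ refers to the derivatives $\ph\partial_\ph$ and $\partial_J$, and we put $\eta=\sqrt{\eps/|\ph|}$. The formula \eqref{K} applies at $R_0$ if $|\ph|\ge C_0\eps/2$, with $C_0$ large. It multiplies $R_0$ by $1+\cO(\eta)$ and changes $v$ by $\cO(\eta)$. By mirror symmetry the new radius is related to $\ph_{\rm out}$ as $R_0$ is to $\ph$. So $a=\cO(\eta|\ph|)$.

To find $b$, fix a large $N$. Evaluate $J$ on the section just before bounce $-N$ and just after bounce $N$, using \eqref{J} and \eqref{Aexp}. At these points $J-A=\cO(\sqrt{\eps/N})$. Their radii are $|R|\approx\lambda(N+\frac12\mp\ph)$, so the two square-root terms in \eqref{Aexp} also cancel up to $\cO(\sqrt{\eps/N})$. What remains is the change in $A_0(v)$. By \eqref{K}, bounce $n$ contributes $\lambda\beta\sgn(R_n)\sqrt{\eps/|R_n|}$ to it at leading order. Therefore
\begin{equation}
b=\sqrt{\eps D(J)}\sum_{|n|\le N}\frac{\sgn(\ph+n)}{\sqrt{|\ph+n|}}
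+\cO\Big(\eta^2+\sqrt{\eps/N}+C_N\sqrt\eps\,\eta\Big)\,.
\end{equation}
The error $\eta^2$ comes from the bounce at $R_0$. The last error collects the other second-order terms, including the effect of that bounce on the later ones. As $N\to\infty$ the sum tends, with error $\cO(N^{-1/2})$, to the periodic function
\begin{equation}\label{Z}
Z(\ph)=\zeta(\tfrac12,\ph)-\zeta(\tfrac12,1-\ph)\quad(0<\ph<1)\,,\qquad
Z'(\ph)=-\frac12\sum_{n\in\mathbb Z}|\ph+n|^{-3/2}\,.
\end{equation}
Here $\zeta(\cdot,\cdot)$ is the Hurwitz zeta function. We let $N$ grow sufficiently slowly as $\eps\to0$.

After the collapse the string expands and contracts again at constant $J$. By parity, its next approach to $R=0$ is described by the same coordinates $(\ph,J)$. The flow time of $Y_J$ from $R=M$ out and back is $\eps^{-1}\int d\rho/|J_v|$, where near $v=0$ one uses the equivalent form $dv/|J_\rho|$. By \eqref{J} it equals $\eps^{-1}(\Theta(J)+\cO(\sqrt\eps))$. The choices of origin add only $\cO(1)$. We have shown the following, where $|\ph|$ denotes the distance to the nearest integer.

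\begin{result}\label{r1}
For small $\eps$, $J\in\cI$ and $|\ph|\ge C_0\eps$, one pulsation acts as
\begin{equation}\label{map}
\bar J=J+b(\ph,J)\,,\qquad \bar\ph=\ph+a(\ph,J)-\frac{\Theta_\eps(\bar J)}{\eps}\pmod 1\,.
\end{equation}
With $\eta=\sqrt{\eps/|\ph|}$ and some $\delta_\eps\to0$,
\begin{equation}\label{ab}
b=\sqrt{\eps D(J)}\,Z(\ph)+\cO(\eta^2+\delta_\eps\eta)\,,\qquad a=\cO(\eta|\ph|)\,,\qquad \Theta_\eps=\Theta+\cO(\sqrt\eps)\,.
\end{equation}
The pulsation lasts a time $\asymp1/\eps$, and $A=\bar J+O(\sqrt\eps)$ during the part of it with $|R|\ge2M$.
\end{result}

By \eqref{Z}, for $C_0$ large we have
\begin{equation}\label{mono}
-b_\ph\asymp\sqrt\eps\,|\ph|^{-3/2}\,.
\end{equation}
So, unlike the kick of the standard map, this one has no critical points outside the strip $|\ph|<C_0\eps$. That will let us follow trajectories for very long times.

\subsection{Diffusion of the action}

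A \emph{standard pair} is a curve $J=j(\ph)$, $0<\ph<1$, carrying a probability density $w(\ph)$, such that
\begin{equation}\label{sp}
|j'|\le C_1\eps\,,\qquad |j''|\le\sqrt\eps\,,\qquad |(\ln w)'|\le C_2\sqrt\eps\,.
\end{equation}
A circle $J=J_0$ with uniform density is an example. We claim that, for suitable $C_1$ and $C_2$, the map sends a standard pair to a mixture of standard pairs, apart from a mass $O(\eps)$.

Discard the strip $|\ph|<C_0\eps$. Along the rest of the curve, \eqref{ab} and \eqref{mono} give
\begin{equation}
\ph_{\rm out}'=1+O(\eta)\,,\quad \ph_{\rm out}''=O\Big(\frac{\eta}{|\ph|}\Big)\,,\quad
-\bar J'\asymp\frac{\eta}{|\ph|}\,,\quad \bar J''=O\Big(\frac{\eta}{|\ph|^2}\Big)\,.
\end{equation}
We can thus parametrize the image by $\bar J$. Using \eqref{twist},
\begin{equation}
\frac{d\bar\ph}{d\bar J}=-\frac{\Theta_\eps'}{\eps}+O(\eps^{-1/2})\asymp\frac1\eps\,,\qquad
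\frac{d^2\bar\ph}{d\bar J^2}=-\frac{\Theta_\eps''}{\eps}+O\Big(\frac{|\ph|}{\eta^2}\Big)=O\Big(\frac1\eps\Big)\,.
\end{equation}
As a graph over $\bar\ph$, the image has slope $O(\eps)$ and second derivative $O(\eps^2)$. Moreover,
\begin{equation}\label{stretch}
\Big|\frac{d\bar\ph}{d\ph}\Big|\asymp\eps^{-1/2}|\ph|^{-3/2}\,,\qquad
\Big|\frac{d}{d\ph}\ln\Big|\frac{d\bar\ph}{d\ph}\Big|\,\Big|\le\frac{C}{|\ph|}\,.
\end{equation}
The new density $\bar w\propto w/|d\bar\ph/d\ph|$ therefore obeys
\begin{equation}
\Big|\frac{d\ln\bar w}{d\bar\ph}\Big|\le C\sqrt\eps\,|\ph|^{3/2}\Big(1+\frac1{|\ph|}\Big)\le C\sqrt\eps\,.
\end{equation}
For small $\eps$ the constants here are independent of $C_1$ and $C_2$, so we can choose these to reproduce \eqref{sp}. Now cut the image at integer values of $\bar\ph$. Every piece is a standard pair, except for the two end pieces. These come from the edges of the strip and have mass $O(\eps)$ by \eqref{stretch}. We discard them too, which proves the claim.

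Next we compute the moments of the kick. Put $\Lambda=\ln(1/\eps)$, and let all integrals run over $|\ph|\ge C_0\eps$ at fixed $J$. Since $Z=\sgn(\ph)|\ph|^{-1/2}+O(1)$ near $\ph=0$, and $\int\eta^3d\ph=O(\eps)$, equation \eqref{ab} gives
\begin{equation}\label{m2}
\int b^2d\ph=\eps\Lambda\,(2D+o(1))\,,\quad
\int bb_J\,d\ph=\eps\Lambda\,(D'+o(1))\,,\quad
\int|b|^3d\ph=O(\eps)\,.
\end{equation}

The mean of $b$ is smaller than the error in \eqref{ab}, so we obtain it from symmetry. Put $\tilde\ph=-\ph-a$. Expanding \eqref{rev} in its second argument gives
\begin{equation}
b(\ph,J)=-\big[b(1-b_J)\big](\tilde\ph,J)+O(\eta^3)\,.
\end{equation}
Area preservation of \eqref{inner} gives $a_\ph+b_J=O(\eta^2)$, so that $|d\tilde\ph|=(1-b_J+O(\eta^2))\,d\ph$. Integrate the last display against $|d\tilde\ph|$. The ranges of $\ph$ and $\tilde\ph$ differ by a set of length $O(\eps)$. We find that $\int b(1-b_J)\,d\ph$ equals minus itself up to $O(\eps)$. Hence
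\begin{equation}\label{m1}
\int b\,d\ph=\int bb_J\,d\ph+O(\eps)=\eps\Lambda\,(D'+o(1))\,.
\end{equation}

On a standard pair, $w=1+O(\sqrt\eps)$ and $J$ is constant up to $O(\eps)$. Also $\int|b|\,d\ph=O(\sqrt\eps)$. The moments on a standard pair thus differ from \eqref{m2} and \eqref{m1} only by $O(\eps)=o(\eps\Lambda)$.

Start from a standard pair, and let $J_m$ be the action after $m$ pulsations. Let $\hat J_m=J_m+O(\eps)$ be the value $j(1/2)$ on the piece that then contains the trajectory. Given the pieces visited so far, the trajectory is distributed according to the current standard pair. So the increment of $\hat J_m$ has conditional mean $\eps\Lambda(D'+o(1))$, second moment $\eps\Lambda(2D+o(1))$ and third absolute moment $o(\eps\Lambda)$, all uniformly.

We now use the diffusion approximation theorem \cite[Ch.~7, Thm.~4.1]{EK} in the following form. Suppose that the increments of an adapted sequence have conditional mean $\tau(\mu+o(1))$, second moment $\tau(\Sigma+o(1))$ and third absolute moment $o(\tau)$, uniformly as $\tau\to0$. Suppose also that $\mu$ and $\Sigma>0$ are smooth functions of the current value, constant outside a compact set. Then the sequence, with time step $\tau$ and a convergent initial value, converges in law to the diffusion with generator $\mu\partial+\frac12\Sigma\partial^2$.

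To apply it, take $\tau=\eps\Lambda$ and extend $D$ from a neighborhood of $\cI$ to the line. Any trajectory that leaves this neighborhood, or is discarded, is continued by an auxiliary random walk with the same moments. The probability of being discarded within $s/(\eps\Lambda)$ steps is $O(s/\Lambda)$, which tends to zero. Stopping at the ends of $\cI$ is almost surely continuous for the limiting process, because $D>0$. This proves our second result.

\begin{result}\label{r2}
Let $J_0$ lie in the interior of $\cI$, and let $\ph$ be uniformly distributed. Regard $J_m$ as a function of
\begin{equation}
s=m\,\frac\alpha E\,\ln\frac E\alpha\,,
\end{equation}
and stop it when it leaves $\cI$. In the high-energy limit it converges in law to the diffusion with generator $\partial_J D(J)\,\partial_J$, stopped at the ends of $\cI$, where $D$ is given by \eqref{DTheta}. Up to any fixed $s$, with probability $1-O(1/\Lambda)$, every pulsation before the stopping stretches an initial displacement in $\ph$ by a factor of at least $c\sqrt{E/\alpha}$.
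\end{result}

For fixed $k$ and $\alpha$ we have $J=2\ell q$ in the limit, with $0<q<1$. The distribution $\mathcal P$ of $q$ then obeys
\begin{equation}\label{FP}
\partial_s\mathcal P=\frac{2\pi^2}{\ell^3}\,\partial_q\Big(\sqrt{1-q^2}\;\partial_q\mathcal P\Big)\,.
\end{equation}

A nondegenerate diffusion leaves any bounded interval. So the probability that the action stays in $\cI$ forever tends to zero as $E\to\infty$. Applying Result~\ref{r2} to a larger interval also shows that some trajectories cross all of $\cI$. Hence, at all sufficiently high energies, \emph{no invariant torus within $A\in\cI$ separates lower actions from higher ones}.

\subsection{Spreading of the eigenfunctions}

Fix $\bar k>0$ and a large $\cE$, and let $\alpha\to\infty$ with $k/\alpha\to\bar k$. Let $\psi_1,\dots,\psi_{\mathcal N}$ be an orthonormal basis of eigenfunctions of \eqref{Hq} with $\cE\le E/\alpha\le2\cE$. Let $\mu_\nu$ be the Husimi distribution of $\psi_\nu$, with $\hbar=1/\alpha$. Through \eqref{H}, the action $A$ is a function on phase space.

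Divide $\cI\subset(0,2\ell)$ into $n$ equal bins $\cI_1,\dots,\cI_n$, and define the mean inverse participation ratio
\begin{equation}
\mathrm{IPR}_n=\frac1{\mathcal N}\sum_{\nu=1}^{\mathcal N}\sum_{i=1}^n\mu_\nu(A\in\cI_i)^2\,.
\end{equation}
If the eigenfunctions concentrated on the tori $A=\text{const}$, this would approach a positive number independent of $n$.

We first reduce the problem to a classical one, by the standard argument for quantum ergodicity \cite{ZZ,Zworski}. Let $\mu_L$ be the normalized Liouville measure of the energy window, and $\Phi^t$ the flow. The flow is defined almost everywhere for all times. Indeed, the tip is inaccessible for $\bar k>0$, and the flux through $z=z_0$ vanishes as $z_0\to0$, because $|R|\le\sqrt u/\eps$.

Two semiclassical facts are needed. The local Weyl law states that the average of the $\mu_\nu$ tends weakly to $\mu_L$. No states are lost at the edges of the strip, since the Golden--Thompson inequality bounds $\mathrm{Tr}\,e^{-\hat H/\alpha^2}$ by its finite classical value. Egorov's theorem gives $\mu_\nu(g\circ\Phi^t)=\mu_\nu(g)+o(1)$, uniformly in $\nu$ and for bounded $t$. Here $g$ is smooth, with a compact support whose trajectories avoid the edges during that time.

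Let $f$ be the indicator function of $A\in\cI_i$. Approximate $f$ in $L^1(\mu_L)$ by such a $g$, and replace $g$ by its average over a finite time. Then apply the Cauchy--Schwarz inequality to each $\mu_\nu$, followed by the local Weyl law. Finally let the averaging time grow. This gives
\begin{equation}\label{qv}
\limsup_{\alpha\to\infty}\frac1{\mathcal N}\sum_\nu\mu_\nu(f)^2\le\|\Pi f\|^2\,,
\end{equation}
where $\Pi$ is the infinite-time average and the norm is that of $L^2(\mu_L)$.

We estimate $\|\Pi f\|$ on each energy shell as $\eps\to0$. Let $\delta$ be the width of the bin, and apply Result~\ref{r2} on an interval $\cI'$ that contains $\cI$ in its interior. The shell has volume $\asymp1/\eps$, with volume element $d\ph\,dJ\,dt$. The region $|R|\le2M$ has relative volume $O(\eps)$ and may be dropped. Label every other point in the support of $f$ by the coordinates $(\ph,J_0)$ of its next collapse. By Result~\ref{r1} the induced measure is at most $C\,d\ph\,dJ_0$, and $J_0$ lies within $O(\sqrt\eps)$ of the bin.

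Let $S$ be the value of $s$ at which the trajectory leaves $\cI'$ or is discarded. Let $\mathcal T$ be the amount of $s$ that it spends within $\delta$ of the bin before $\min(S,1)$. For the limiting diffusion, uniformly in $J_0\in\cI$,
\begin{equation}\label{diffbounds}
\mathbb P(S\le s)\le Ce^{-c/s}\,,\qquad \mathbb E\,\mathcal T^2\le C\delta^2\,.
\end{equation}
The first bound is the exponential martingale inequality. For the second, the Dirichlet Green function of $\partial_JD\partial_J$ on $\cI'$ is bounded, so $\mathbb E\,\mathcal T\le C\delta$ from any starting point. The Markov property then gives $\mathbb E\,\mathcal T^2\le2(C\delta)^2$.

Split $f$ according to the exit time. Let $f_0$ be its restriction to $S\ge1$. For $l\ge1$ let $f_l$ be its restriction to $2^{-l}\le S<2^{1-l}$. Put $t_l=c\,2^{-l}/(\eps^2\Lambda)$, with $c$ so small that trajectories in the support of $f_l$ are not stopped before the time $t_l$. The norm of $\Pi f_l$ is at most that of any finite-time average of $f_l$, and $0\le f_l\le f$. Hence
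\begin{equation}
\|\Pi f_l\|^2\le\int f_l\left[\frac2{t_l}\int_0^{t_l}f\circ\Phi^t\,dt\right]d\mu_L\,.
\end{equation}
Each pulsation lasts at most $C/\eps$, of which a time $O(1)$ is spent in $|R|\le2M$. The bracket is therefore at most $C2^l\mathcal T+o(1)$. Result~\ref{r2}, the bounds \eqref{diffbounds} and the Cauchy--Schwarz inequality now give
\begin{equation}
\limsup_{\eps\to0}\|\Pi f_l\|^2\le C\delta^2\,2^l\,e^{-c2^l}\,.
\end{equation}
The square roots of these bounds have a sum at most $C\delta$. The remainder $f-\sum_{l\le L}f_l$ has limiting squared norm at most $Ce^{-c2^L}$. Letting $L\to\infty$, we obtain $\limsup_{\eps\to0}\|\Pi f\|\le C\delta$.

We insert this in \eqref{qv} and sum over the $n$ bins, with $\delta\asymp1/n$. In the other direction, the Cauchy--Schwarz inequality and the local Weyl law bound $\mathrm{IPR}_n$ from below by $\mu_L(A\in\cI)^2/n\ge c/n$ in the limit. This gives our third result.

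\begin{result}\label{r3}
There are constants $c,C>0$, depending only on $\cI$, such that for every $n$
\begin{equation}
\frac cn\ \le\ \liminf_{\cE\to\infty}\,\liminf_{\alpha\to\infty}\,\mathrm{IPR}_n\ \le\ \limsup_{\cE\to\infty}\,\limsup_{\alpha\to\infty}\,\mathrm{IPR}_n\ \le\ \frac Cn\,.
\end{equation}
\end{result}

This is the same order as for eigenfunctions spread uniformly over the energy shell. The radial quantum number is not restored at high energy, even approximately.

\subsection{A conjecture for the level spacings}

This last step is heuristic. In billiards with a diffusing action, Wigner statistics set in when the diffusion is completed before the Heisenberg time \cite{BCL,FS}. At fixed $k$ there are about $\ell E/\pi$ allowed radial quantum numbers. The Heisenberg time in a sector of given parity under $R\to-R$ is that many pulsations. By \eqref{FP}, its ratio to the diffusion time is of the order of
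\begin{equation}
\frac{2\pi^2}{\ell^3}\cdot\frac{\ell E}{\pi}\cdot\frac\alpha E\ln\frac E\alpha
=\frac{2\pi}{\ell^2}\,\alpha\ln\frac E\alpha\,.
\end{equation}
The powers of $E$ cancel, and the remaining logarithm grows. We therefore conjecture that the level spacings in each parity sector approach the GOE distribution as $E\to\infty$, even at fixed $\alpha$.

This need not conflict with the histograms of \cite{BG}, which have $\alpha=1$ and $E\lesssim14$. That paper also does not mention separating the two parities. A superposition of two independent GOE spectra has spacing density $1/2$ at zero, which hides much of the level repulsion. We have not tested whether this accounts for the observed crossover. A parity-resolved computation at higher energies would test both this possibility and the conjecture.

\end{document}
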